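# The finite representation property for reducts of relation algebras: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Šemrl conjectured that a signature of operations on binary relations containing composition has the finite representation property unless it contains intersection or complement. We disprove this conjecture and determine exactly which of the standard signatures have the property. It already fails for composition together with any one of union, converse, domain, range and antidomain, and it fails for ordered monoids. In every new case of failure, representability and finite representability of finite algebras are both undecidable.

## 1. Introduction

For binary relations on a set $X$ we use:

- composition $a;b$, usually written $ab$ and read from left to right, and converse $a^\smile$;
- union $+$, intersection $\cdot$, complement $-$ in $X\times X$, and inclusion $\le$;
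- the constants $0=\varnothing$, $1=X\times X$ and the identity $1'$;
- $D(a)$, $R(a)$ and $A(a)$, the identity restricted to the domain of $a$, the range of $a$, and the complement of the domain of $a$.

Let $\Omega$ be the set of these twelve symbols. A *signature* is a set $\tau\subseteq\Omega$ containing composition. A *$\tau$-algebra of relations* with *base* $X$ is a set of relations on $X$ closed under the operations of $\tau$. A $\tau$-structure is *representable* if it is isomorphic to such an algebra, and *finitely representable* if the base can be chosen finite. The signature has the *finite representation property* (FRP) if every finite representable $\tau$-structure is finitely representable.

### Previous results

The FRP holds for $\{;\}$ and $\{;,1'\}$ by Cayley's theorem, and for $\{;,\le\}$ by Zareckiĭ [16]. By work of Hirsch and Mikulás [7] and Šemrl [13], it holds for the signatures in (P3) below. It fails whenever $\tau$ contains intersection (Maddux [9], Neuzerling [11]) or complement (Šemrl [14]).

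Hirsch's conjecture, as refined by Šemrl [14, Conjecture 7], [15], says that intersection and complement are the only obstructions. The cases of domain–range semigroups and of signatures with union are posed separately in [13, Problems 1 and 2]. (The introduction to one version of [12] announces, without proof, a counterexample for $\{;,+\}$ from the point algebra. That reduct is in fact finitely representable [14, Proposition 16].)

Hirsch and Hodkinson [3] proved that representability of finite relation algebras is undecidable. This was extended to reducts by Hirsch and Jackson [4], Neuzerling [11], and Hirsch, Jackson and Šemrl [6], who reached $\{;,-\}$. Every subset of $\Omega$ covered by these results contains intersection or complement. The paper [6] also treats the operations $a\mapsto aa^\smile$ and $a\mapsto a^\smile a$, in signatures without converse itself.

### New results

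**Theorem A.** *A signature $\tau$ has the FRP if and only if one of the following holds.*

- **(P1)** $\tau\subseteq\{;,\le,0,1\}$.
- **(P2)** $\tau\subseteq\{;,1',0,1\}$.
- **(P3)** $\tau\subseteq\{;,{}^\smile,D,R,\le,0,1,1'\}$, *and $\tau$ contains converse and at least one of $D,R$.*

**Theorem B.** *Suppose $\tau$ contains neither intersection nor complement, and satisfies none of (P1)–(P3). Then no decidable class of finite $\tau$-structures contains all the finitely representable ones and only representable ones. In particular, representability and finite representability are both undecidable.*

Under (P1)–(P3) both problems are decidable (Section 6). So, in the absence of intersection and complement, decidability is equivalent to the FRP.

Theorem B, and the failure of the FRP for the signatures it covers, are new. The minimal such signatures are
$$\{;,+\},\qquad \{;,{}^\smile\},\qquad \{;,D\},\qquad \{;,R\},\qquad \{;,A\},\qquad \{;,1',\le\}.$$
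For example, it is undecidable whether a finite additively idempotent semiring embeds in the semiring of $n\times n$ Boolean matrices for some $n$. The positive half of Theorem A is essentially known. We include a proof that covers all combinations of constants.

### Method

We take the term *view* from Hirsch, Jackson and Mikulás [5, Section 6], who proved the FRP for algebras of partial functions (see also [10]). The view of a point records what the elements of the algebra do at that point. The algebra acts on views, so finitely many views give a finite representation.

In the positive cases we similarly build a finite base from views. In the negative cases we build algebras on the left quotients or syntactic classes of a language $L$, which by analogy we also call views. We add a few points that make long products collapse, so that the size of the algebra is bounded however many views there are. We then show that every finite representation of the algebra yields a language with the same closure properties as $L$ and only finitely many views. Such a language need not exist, and its existence is undecidable.

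## 2. Rewriting systems and views of words

A *system* $\mathcal R$ consists of a finite alphabet $\Gamma$, two distinguished letters $S,H\in\Gamma$, and finitely many rules $\alpha\to\beta$ with $|\alpha|\in\{1,2\}$ and $|\beta|=2$. These are the main rule shapes of Kuroda's normal form [8]. An *invariant* of $\mathcal R$ is a language $L\subseteq\Gamma^*$ such that:

- $S\in L$;
- $u\alpha v\in L$ implies $u\beta v\in L$, for every rule $\alpha\to\beta$;
- no word of $L$ contains $H$.

**Lemma 1.**

(a) *No decidable set of systems contains all systems with a regular invariant and only systems with an invariant.*

(b) *Some system has an invariant but no regular invariant.*

*Proof.* (a) Take a deterministic Turing machine with a one-way infinite tape, blank symbol $\square$, initial state $q_0$, and halting states $q_{\rm acc},q_{\rm rej}$. Let $\Gamma$ consist of the tape symbols, the state–symbol pairs $(q,a)$, a letter $\langle q\rangle$ for each state, and $S,H,\#$. Take the rules
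$$S\to(q_0,\square)\#,\qquad \langle q\rangle\to(q,\square)\#,\qquad (q_{\rm rej},a)\to HH.$$
For an instruction that reads $a$ in state $q$, writes $b$ and enters state $q'$, add the following rules, where $c$ ranges over the tape symbols:

- $(q,a)c\to b(q',c)$ and $(q,a)\#\to b\langle q'\rangle$, if the head moves right;
- $c(q,a)\to(q',c)b$, if the head moves left.

Rewriting from $S$ simulates the run on the blank tape. If the machine accepts, the derivable words form a finite invariant. If it rejects, a word containing $H$ is derivable, so there is no invariant. The machines that accept the blank tape and those that reject it are recursively inseparable, which proves (a).

(b) Take the rules
$$S\to T\#,\quad T\to aU,\quad U\to Tb,\quad T\to cc,\quad ac\to ca,\quad ab\to cc,\quad a\#\to HH.$$
One invariant consists of $S$, the words $a^nTb^n\#$ and $a^{n+1}Ub^n\#$, and all words that become $a^nb^n\#$ when the letters $c$ are deleted ($n\ge0$).

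Every invariant contains all the words $a^nTb^n\#$. A regular one has finitely many left quotients, so it also contains some $a^mTb^n\#$ with $m>n$. This word rewrites to $a^{m-n}c^{2n+2}\#$, then to a word ending in $a\#$, and then to a word containing $H$. This is a contradiction. ∎

A *model* of $\mathcal R$ on a set $Q$ is a monoid homomorphism $\mu$ from $\Gamma^*$ to the relations on $Q$ such that $\mu(S)\neq\varnothing$, $\mu(H)=\varnothing$, and $\mu(\alpha)\subseteq\mu(\beta)$ for every rule.

**Lemma 2.** *A system has an invariant if and only if it has a model. It has a regular invariant if and only if it has a model on a finite set.*

*Proof.* Given a model, $\{w:\mu(w)\ne\varnothing\}$ is an invariant. It is recognised by a nondeterministic automaton with state set $Q$.

Given an invariant $L$, call $u^{-1}L=\{v:uv\in L\}$ the *view* of the word $u$. Let $Q$ be the set of nonempty views, which is finite if $L$ is regular. For nonempty $w$ put
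$$\mu(w)=\{(U,V)\in Q^2: V\subseteq w^{-1}U\},$$
and let $\mu$ send the empty word to the identity. Clearly $\mu(w)\mu(w')\subseteq\mu(ww')$. For the reverse inclusion, use the intermediate point $w^{-1}U$.

Every view $U$ satisfies $\alpha^{-1}U\subseteq\beta^{-1}U$ for each rule, and $H^{-1}U=\varnothing$. Finally, $(L,S^{-1}L)\in\mu(S)$. ∎

## 3. The reduction

Put
$$\Omega_1=\Omega\setminus\{\cdot,-\},\qquad \Omega_2=\Omega_1\setminus\{D,R,A\},\qquad \Omega_3=\Omega_1\setminus\{{}^\smile\}.$$
Every signature in Theorem B is of at least one of three kinds.

1. $\tau\subseteq\Omega_1$, and $\tau$ contains $+$ or $A$.
2. $\tau\subseteq\Omega_2$, and $\tau$ contains converse.
3. $\tau\subseteq\Omega_3$, and $\tau$ contains $D$, or $R$, or both $1'$ and $\le$.

Indeed, suppose $\tau$ is not of kind 1. If it contains converse, failure of (P3) makes it of kind 2. Otherwise, failure of (P1) and (P2) makes it of kind 3.

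A *specification of kind $i$* is a finite list of conditions on variables. It may use conditions $t=t'$, $t\ne t'$ and $t\subseteq t'$, where $t,t'$ are nonempty products of variables. It may also use one further form of condition:
$$c=a+b\ \ \text{(kind 1)},\qquad a=b^\smile\ \ \text{(kind 2)},\qquad a\subseteq1'\ \ \text{(kind 3)}.$$
A *solution on $Y$* assigns relations on $Y$ to the variables so that all the conditions hold.

**Proposition 3.** *From a system $\mathcal R$ and $i\in\{1,2,3\}$ one can compute a specification $\Phi$ of kind $i$ and an integer $N$ with the following properties.*

(a) *If $\Phi$ has a solution on a set $Y$, then $\mathcal R$ has an invariant. If $Y$ is finite, it has a regular invariant.*

(b) *If $\mathcal R$ has an invariant $L$, then $\Phi$ has a solution in an $\Omega_i$-algebra of relations with at most $N$ elements. If $L$ is regular, the base of this algebra can be chosen finite.*

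We prove this in Sections 4 and 5. First we derive the negative results from it.

For an $\Omega_i$-algebra $\mathcal T$ of relations on $X$, let $M_2(\mathcal T)$ be the set of relations on $X\times\{1,2\}$ whose four blocks lie in $\mathcal T$. We write them as $2\times2$ matrices. This is again an $\Omega_i$-algebra. For example, $D(m)$ is diagonal with entries $D(m_{11}+m_{12})$ and $D(m_{21}+m_{22})$.

**Lemma 4.** *Let $\tau$ and $\Phi$ both be of kind $i$. One can compute a finite list $\Phi^\tau$ of atomic and negated atomic $\tau$-formulas, in the variables of $\Phi$ and some new ones, such that:*

(a) *every solution of $\Phi^\tau$ by relations is a solution of $\Phi$;*

(b) *if $\Phi$ has a solution in an $\Omega_i$-algebra of relations $\mathcal T$, then $\Phi^\tau$ has a solution in $M_2(\mathcal T)$.*

*Proof.* Keep the conditions $t=t'$, $t\neq t'$ and $a=b^\smile$. Replace every other condition by any entry of the table that is available in $\tau$, with new variables $u,v,e,x$ for each condition. The definition of the three kinds ensures that an entry is available. Here $\delta$ stands for $D$, $R$ or $A\circ A$.

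| Condition | Replacement |
|---|---|
| $t\subseteq t'$ | $t\le t'$ |
| $t\subseteq t'$ | $t+t'=t'$ |
| $t\subseteq t'$ | $t=u\,\delta(e)\,v$ and $t'=uv$ |
| $t\subseteq t'$ | $t=exv$ and $t'=exx^\smile xv$ |
| $c=a+b$ | $c=a+b$ |
| $c=a+b$ | $a=u\,A(A(e))\,v$, $\ b=u\,A(e)\,v$ and $c=uv$ |
| $a\subseteq1'$ | $\delta(a)=a$ |
| $a\subseteq1'$ | $a\le1'$ |

Part (a) holds because all relations satisfy $\delta(e)\subseteq1'$, $\ x\subseteq xx^\smile x$ and $A(A(e))+A(e)=1'$.

For (b), replace each value $a\in\mathcal T$ by $a^\circ=\begin{pmatrix}a&0\\0&0\end{pmatrix}$. This preserves all the conditions of $\Phi$. Put
$$u=\begin{pmatrix}1'&1'\\0&0\end{pmatrix},\quad e=\begin{pmatrix}1'&0\\0&0\end{pmatrix},\quad x=\begin{pmatrix}1'&0\\1'&1'\end{pmatrix},\quad v=\begin{pmatrix}a&0\\b&0\end{pmatrix}.$$
Then $\delta(e)=e$, and
$$uev=exv=a^\circ,\qquad u\,A(e)\,v=b^\circ,\qquad uv=exx^\smile xv=(a+b)^\circ.$$
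These values satisfy the replacements. For an inclusion $t\subseteq t'$, take $a,b$ to be the values of $t,t'$, so that $a+b=b$. ∎

**Proof of Theorem B.** Given $\mathcal R$, compute $\Phi^\tau$ and $N$. List the finitely many $\tau$-structures with universe $\{1,\dots,n\}$, $n\le N^4$, in which $\Phi^\tau$ is satisfiable.

If $\mathcal R$ has a regular invariant, then some listed structure is finitely representable, by Proposition 3(b) and Lemma 4(b). If some listed structure is representable, then $\mathcal R$ has an invariant, by Lemma 4(a) and Proposition 3(a).

Suppose a decidable class as in Theorem B existed. The systems whose list meets that class would form a decidable set contradicting Lemma 1(a). ∎

**Corollary 5.** *Every signature in Theorem B fails to have the FRP.*

*Proof.* Take the system of Lemma 1(b) and the algebra $\mathcal T$ given by Proposition 3(b). Then $M_2(\mathcal T)$ is a finite $\tau$-algebra of relations in which $\Phi^\tau$ is satisfiable. A finite representation of it would give a solution of $\Phi$ on a finite set, and hence a regular invariant. ∎

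## 4. Proposition 3 for kinds 1 and 2

### The specifications

The variables are the letters of $\Gamma$, together with $k,\ell,r,z$ and two more depending on the kind. Both specifications contain the following conditions.

- **(K1)** $\alpha\subseteq\beta$ for each rule $\alpha\to\beta$.
- **(K2)** $k\subseteq\ell$, $\ k\subseteq r$, and $ka\subseteq\ell$, $\ ak\subseteq r$ for all $a\in\Gamma$.
- **(K3)** $k\subseteq kSk$, $\ kHk\subseteq z$, $\ z\subseteq k$, $\ z\ne k$.

For kind 1 add

- **(K4)** $\ell=k+\ell'$, $\ r=k+r'$, $\ \ell'r\subseteq z$, $\ \ell r'\subseteq z$.

For kind 2 add instead

- **(K5)** $p=p^\smile$, $\ q=q^\smile$, $\ pp=p$, $\ qq=q$, $\ \ell=\ell p$, $\ r=qr$, $\ \ell q\subseteq k$, $\ pr\subseteq k$.

### Proof of (a)

Take a solution on $Y$. By (K3) there is a pair $(u,v)\in k\setminus z$. Put
$$G=\{y\in Y:(u,y)\in k\text{ and }(y,v)\in k\}.$$
We claim that
$$(u,y)\in\ell\ \text{ and }\ (y,v)\in r\quad\Longrightarrow\quad y\in G.\tag{1}$$

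In kind 1, either of $(u,y)\in\ell'$ and $(y,v)\in r'$ would give $(u,v)\in z$. So (K4) gives $y\in G$.

In kind 2, the equations $\ell=\ell p$ and $r=qr$ put $y$ in the range of $p$ and the domain of $q$. Both relations are symmetric and transitive, so both contain $(y,y)$. Hence $(u,y)\in\ell q\subseteq k$ and $(y,v)\in pr\subseteq k$. This proves (1).

Define $\mu(a)=a\cap G^2$ for $a\in\Gamma$, and extend $\mu$ to a homomorphism on $\Gamma^*$. Suppose $x,x'\in G$ and $x\,a\,y\,b\,x'$ with $a,b\in\Gamma$. Then $y\in G$, by (K2) and (1). Thus $\mu(ab)=ab\cap G^2$, and (K1) gives $\mu(\alpha)\subseteq\mu(\beta)$ for each rule.

Since $k\subseteq kSk$, there is a path $u\,k\,x\,S\,x'\,k\,v$. By (K2) and (1), both $x$ and $x'$ lie in $G$, so $\mu(S)\neq\varnothing$. A pair in $\mu(H)$ would give $(u,v)\in kHk\subseteq z$, so $\mu(H)=\varnothing$.

Thus $\mu$ is a model on $G\subseteq Y$, and Lemma 2 gives (a).

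### Proof of (b) for kind 2

By Lemma 2, take a model $\mu$ on a set $Q$, finite if $L$ is regular. Let $J=\{o,o'\}$ consist of two new points, and put $X=Q\cup J$. Give the variable $a\in\Gamma$ the value
$$\hat a=\mu(a)\cup(Q\times\{o\})\cup(\{o'\}\times Q)\cup(J\times J).$$
A path of length two between points of $Q$ cannot pass through $J$. Every other pair is joined by a path of length two through $J$. Hence
$$\hat a\hat b=\mu(ab)\cup(X^2\setminus Q^2),$$
and (K1) follows. Put
$$k=Q^2,\qquad z=\varnothing,\qquad \ell'=Q\times\{o\},\qquad r'=\{o'\}\times Q,$$
$$\ell=k+\ell',\qquad r=k+r',\qquad p=k\cup\{(o,o)\},\qquad q=k\cup\{(o',o')\}.$$
Conditions (K2), (K4) and (K5) are immediate. Condition (K3) follows from $\mu(S)\ne\varnothing=\mu(H)$.

Take as generators $1'$, the *letter relations* $\hat a$ and $\hat a^\smile$, and the nine rectangles $U\times V$ with $U,V\in\{Q,\{o\},\{o'\}\}$.

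Each letter relation contains $J^2$, and under it every point has a successor and a predecessor in $J$. So every product of three or more letter relations equals $X^2$. Also, a product $(U\times V)\,t\,(U'\times V')$ is either empty or $U\times V'$. Therefore each nonempty product of generators can be written with at most one rectangle and at most three letter relations on either side of it. It is thus a product of at most seven generators.

Let $\mathcal T$ consist of all unions of products of generators, including the empty union. This is an $\Omega_2$-algebra, it contains all the values above, and
$$|\mathcal T|\le 2^{(2|\Gamma|+10)^7}.$$

### Two paddings

Call a relation from $Z$ to $Z'$ *entire* if its domain is $Z$ and its range is $Z'$. For a set $P$, let $P^+=P\cup\{\bot,\top\}$, with two new points. For a relation $a$ on $P$, put
$$a^\sharp=a\cup(\{\top\}\times P^+)\cup(P^+\times\{\bot\}),\qquad a^\dagger=a\cup(\{\bot\}\times P^+)\cup(P^+\times\{\bot\}).$$
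Both maps are injective, preserve binary unions, and give entire relations on $P^+$. Computing the successors of a point of $P$, of $\bot$ and of $\top$ gives
$$a^\sharp b^\sharp=(ab)^\sharp,\qquad a^\dagger b^\sharp=(ab)^\dagger,\qquad (a^\dagger)^\smile=(a^\smile)^\dagger.\tag{2}$$
Paths through $\bot$ and $\top$, respectively, give
$$a^\sharp(b^\sharp)^\smile=(a^\sharp)^\smile b^\sharp=P^+\times P^+.\tag{3}$$

### Proof of (b) for kind 1

The algebra $\mathcal T$ above contains a solution of (K1)–(K4). Applying $\sharp$ gives a solution on $X^+$. By (2) and (3), the set
$$\{t^\sharp,\ (t^\sharp)^\smile:t\in\mathcal T\}\cup\{1',1\}$$
of relations on $X^+$ is closed under composition and converse. All its members are entire. So the unions of its members form an $\Omega_1$-algebra, on which $D,R,A$ take only the values $0$ and $1'$. This algebra has at most $2^{2|\mathcal T|+2}$ elements. ∎

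## 5. Proposition 3 for kind 3

Here we encode a word by a pair consisting of a prefix and a suffix, and we need to operate on both coordinates. This requires the converses of a few chosen relations.

That subidentities force a partial converse is known from the study of ordered monoids and domain semigroups; see [2] and [13, Section 7]. We combine this with the tabulation of a relation by two projections [1].

**Lemma 6.** *Suppose that $d\subseteq 1'$ and that, for $h=1,2$,*
$$\pi_h=d\pi_h,\qquad \sigma_h=\sigma_hd,\qquad d\subseteq\pi_h\sigma_h,\qquad \sigma_h\pi_h\subseteq1'.$$
*Then $\sigma_2\pi_1=(\sigma_1\pi_2)^\smile$.*

*Proof.* It suffices to show that $\sigma_h=\pi_h^\smile$. Drop the index, and suppose that $x\,\pi\,y$ or $y\,\sigma\,x$. Then $(x,x)\in d$, so $x\,\pi\,y'\,\sigma\,x$ for some $y'$. Hence $(y',y)$ or $(y,y')$ lies in $\sigma\pi\subseteq1'$. So $y=y'$, and both $x\,\pi\,y$ and $y\,\sigma\,x$ hold. ∎

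### The specification

We use the following finite sets of symbols.

- $B$ has two symbols $w,\overline w$ for each word $w\in\Gamma^*$ of length at most two, including the empty word $\varepsilon$.
- $F$ has two symbols $\lambda_a,\rho_a$ for each $a\in\Gamma$.
- $I$ consists of $0$ and two indices $f1,f2$ for each $f\in F$.

Let $\Theta\subseteq B\times B\times F$ consist of the triples
$$(wa,w,\lambda_a),\qquad(\overline{aw},\overline w,\rho_a),\qquad(H,H,\lambda_a),\qquad(\overline H,\overline H,\rho_a),$$
for $a\in\Gamma$ and $|w|\le1$. The intended meaning of $(s,t,f)$ is that $s(x,y)$ holds if and only if $t(x,f(y))$ does.

The variables are:

- $e_i$, $[s]_i$ and $[s]^i$, for $i\in I$ and $s\in B$;
- $j_i$ and $g_i$, for $i\in I\setminus\{0\}$;
- $f^+$ and $f^-$, for $f\in F$;
- the variables introduced in (C6).

Impose the following conditions, for all indices for which they make sense.

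- **(C1)** $e_i\subseteq1'$, $\ [s]_0=e_0[s]_0e_0$, $\ j_i=e_ij_ie_0$, $\ f^+=f^+e_{f2}$.
- **(C2)** $e_i\subseteq j_ig_i$, $\ e_0\subseteq g_ij_i$, $\ e_{f1}\subseteq f^+f^-$.
- **(C3)** $[s]_i\,j_i\subseteq[s]_0$ and $j_i\,[s]^0\subseteq[s]^i$.
- **(C4)** $[s]_{f1}\,f^+\subseteq[t]_{f2}$ and $[t]_{f2}\,f^-\subseteq[s]_{f1}$, for $(s,t,f)\in\Theta$.
- **(C5)** $[\overline w]_0=[w]^0$, $\ [H]_0\subseteq[S]_0$, $\ [H]_0\ne[S]_0$, and $[\alpha]_0\subseteq[\beta]_0$ for each rule.
- **(C6)** For each pair $(s,i)\in B\times I$, take five new variables $d,\pi_1,\pi_2,\sigma_1,\sigma_2$ and require, for $h=1,2$,
$$d\subseteq1',\qquad \pi_h=d\pi_h,\qquad \sigma_h=\sigma_hd,\qquad d\subseteq\pi_h\sigma_h,$$
$$\sigma_1\pi_1=e_0,\qquad\sigma_2\pi_2=e_i,\qquad\sigma_1\pi_2=[s]_i,\qquad\sigma_2\pi_1=[s]^i.$$

### Proof of (a)

Take a solution on $Y$. By (C6) and Lemma 6, $[s]^i$ is the converse of $[s]_i$. Put $Y_i=\{y:(y,y)\in e_i\}$, and abbreviate $[s]_0$ to $[s]$. By (C1), $[s]$ is a relation on $Y_0$.

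The two inclusions in (C3), the second read through converses, give
$$y'\,j_i\,y\quad\Longrightarrow\quad\bigl(x\,[s]_i\,y'\iff x\,[s]\,y\bigr).\tag{4}$$

Fix $f\in F$ and $y\in Y_0$. By (C1) and (C2) we can choose, in turn:

- $y_1\in Y_{f1}$ with $y_1\,j_{f1}\,y$;
- $y_2\in Y_{f2}$ with $y_1\,f^+\,y_2$ and $y_2\,f^-\,y_1$;
- $y_3\in Y_0$ with $y_2\,j_{f2}\,y_3$.

Set $\tilde f(y)=y_3$. This defines a function $\tilde f:Y_0\to Y_0$. For $(s,t,f)\in\Theta$, (4) and (C4) give
$$x\,[s]\,y\iff x\,[s]_{f1}\,y_1\iff x\,[t]_{f2}\,y_2\iff x\,[t]\,\tilde f(y).$$

Write $x\bullet a=\tilde\rho_a(x)$ and $a\bullet y=\tilde\lambda_a(y)$, and extend these to a right and a left action of $\Gamma^*$ on $Y_0$. By (C5), $[\overline w]$ is the converse of $[w]$. So for $x,y\in Y_0$ and $|w|\le1$ we have
$$x\,[wa]\,y\iff x\,[w]\,(a\bullet y),\qquad x\,[aw]\,y\iff(x\bullet a)\,[w]\,y,\tag{5}$$
$$(x\bullet a)\,[H]\,y\iff x\,[H]\,y\iff x\,[H]\,(a\bullet y).\tag{6}$$
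In particular, $(x\bullet a)\,[\varepsilon]\,y$ is equivalent to $x\,[\varepsilon]\,(a\bullet y)$. Use this to move the letters of $v$ to the right-hand coordinate, and then apply (5). For all words $u,v$ and $|w|\le2$ this gives
$$(x\bullet uwv)\,[\varepsilon]\,y\iff(x\bullet u)\,[w]\,(v\bullet y).\tag{7}$$

By (C5), choose $(x,y)\in[S]\setminus[H]$. Put
$$L'=\{w\in\Gamma^*:(x\bullet w)\,[\varepsilon]\,y\}.$$
By (7), $S\in L'$. By (7) and (C5), $L'$ is closed under the rules. If $uHv\in L'$, then (7) and (6) give $x\,[H]\,y$, a contradiction. So $L'$ is an invariant. It is recognised by a deterministic automaton with state set $Y_0$, so it is regular if $Y$ is finite.

### Proof of (b): the solution

Let $L$ be an invariant. Identify words $w$ that have the same two-sided view $\{(u,v):uwv\in L\}$. The quotient $P$ is the syntactic monoid of $L$, and it is finite if $L$ is regular.

Interpret $w\in B$ as the relation $\{(m,n)\in P^2:mwn\in L\}$, and $\overline w$ as its converse. Interpret $\lambda_a$ and $\rho_a$ as the functions $n\mapsto an$ and $m\mapsto ma$. Then $H$ is empty, $S$ is nonempty, and $\alpha\subseteq\beta$ for each rule. Every $(s,t,f)\in\Theta$ has its intended meaning, so
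$$tf^\smile=s\qquad\text{and}\qquad sf\subseteq t.\tag{8}$$

The base will be a disjoint union of nonempty sets called *sorts*. For each $i\in I$ take a copy $Z_i$ of $P^+$. Assign values as follows.

| Variable | Value | From | To |
|---|---|---|---|
| $e_i$ | identity | $Z_i$ | $Z_i$ |
| $j_i$ | identity of $P^+$ | $Z_i$ | $Z_0$ |
| $g_i$ | all pairs | $Z_0$ | $Z_i$ |
| $f^+$ | $f^\sharp$ | $Z_{f1}$ | $Z_{f2}$ |
| $f^-$ | $(f^\smile)^\sharp$ | $Z_{f2}$ | $Z_{f1}$ |
| $[s]_i$ | $s^\dagger$ | $Z_0$ | $Z_i$ |
| $[s]^i$ | $(s^\smile)^\dagger$ | $Z_i$ | $Z_0$ |

For each $(s,i)$ add an *edge sort* $E$, a new copy of the set of pairs in $[s]_i$. Let $d$ be the identity on $E$. Let $\pi_1:E\to Z_0$ and $\pi_2:E\to Z_i$ be the two projections, and let $\sigma_h=\pi_h^\smile$.

Conditions (C1), (C3) and (C5) are immediate. Condition (C2) holds because each $f$ is a total function, so that $(ff^\smile)^\sharp$ is reflexive. Condition (C4) follows from (2) and (8). Condition (C6) holds because the projections are surjective functions.

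### Proof of (b): the size bound

Take as generators the values of all the variables, together with the *full blocks* $Z\times Z'$ for all sorts $Z,Z'$. Their number is bounded computably in terms of $\mathcal R$. Every generator is an entire relation from one sort to another. Hence so is every nonempty product of generators, and a nonempty product with a full block as a factor is a full block.

We claim that every nonempty product is a product of at most nine generators. Consider a shortest expression, and assume that it has more than one factor. Then its value is not a full block, and no factor is a full block or one of the identities $e_i,d$.

1. The expression never enters an edge sort and then leaves it, since each $\sigma_h\pi_{h'}$ is a generator. So only the first and last factors can be of the form $\pi_h$ or $\sigma_h$.

2. At most one factor has the form $[s]_i$ or $[s]^i$. Suppose there were two. The first relates every point to $\bot$, every factor between them relates $\bot$ to $\bot$, and the second relates $\bot$ to every point. The product would then be a full block.

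3. The remaining factors form at most two runs of generators $j_i,f^+,f^-$. None of these generators starts at $Z_0$. So a run is an alternating word in $f^+,f^-$ for a single $f$, followed by at most one $j_i$. Since $f$ is a function, (2) gives $f^+f^-f^+=f^+$ and $f^-f^+f^-=f^-$. Each run therefore has length at most three.

The total length is at most $2+1+3+3=9$, as claimed.

Let $\mathcal T$ consist of all unions of products of generators, including the empty union. Its size is bounded computably in terms of $\mathcal R$, independently of $L$. It is closed under composition and union, and it contains $0$, $1$ and $1'$. The domain and range of each member are unions of sorts, so $\mathcal T$ is closed under $D$, $R$ and $A$. Thus $\mathcal T$ is an $\Omega_3$-algebra, and its base is finite if $P$ is. This completes the proof of Proposition 3. ∎

## 6. The positive cases

The constructions below are variants of those of Zareckiĭ [16] and Hirsch and Mikulás [7], stated in terms of views.

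Let $\mathcal A$ be a $\tau$-algebra of $n$ relations on $X$. We may assume $|X|\ge2$. Let $M$ be the monoid $\mathcal A\cup\{1'\}$, and write $Us$ for the image of $U\subseteq X$ under $s$.

For each pair $s\not\subseteq t$ in $\mathcal A$, choose a point $w$ with $\{w\}s\not\subseteq\{w\}t$. Let $W$ be the set of chosen points, and put
$$\mathcal U=\{\varnothing\}\cup\{Xs:s\in M\}\cup\{\{w\}s:w\in W,\ s\in M\}.$$
This family is closed under images by $M$, and its size is bounded by a polynomial in $n$. The *view* of $x\in X$ is $\operatorname{view}(x)=\{U\in\mathcal U:x\in U\}$.

### Case (P1)

On the base $\mathcal U\setminus\{\varnothing\}$, put
$$\theta(s)=\{(U,V):V\subseteq Us\}.$$
As in Lemma 2, $\theta$ preserves composition. It is monotone, and it preserves $0$ and $1$ when they are present. If $w$ was chosen for $s\not\subseteq t$, then $(\{w\},\{w\}s)\in\theta(s)\setminus\theta(t)$. So $\theta$ is a representation.

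### Case (P2)

The units of $M$ are permutations of $X$. Since $M$ is finite, a product is a unit only if both factors are.

Modify $\theta$ by setting $\theta(g)=\{(U,Ug):U\in\mathcal U\setminus\{\varnothing\}\}$ for each unit $g$. Products of two units, of two non-units, and of a unit followed by a non-unit are clearly preserved. For a non-unit $s$ followed by a unit $g$, use
$$V\subseteq Usg\iff Vg^{-1}\subseteq Us.$$
Now $1'$ is preserved. So are $0$ and $1$, which are not units. The same pairs as before show that $\theta$ is injective.

### Case (P3)

Here $M$ is closed under converse, $D$ and $R$. Call the subidentities in $M$ *tests*, and identify them with subsets of $X$.

A *point* is a pair $(e,p)$ in which $e$ is a nonempty test and $p$ is an upward closed subset of $\mathcal U$ such that $X\in p$, $\varnothing\notin p$, and $U\cap e\in p$ for all $U\in p$. Write $pu=\{Uu:U\in p\}$.

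On the set of points, let $\theta(s)$ relate $(e,p)$ to $(e',p')$ when $u=ese'$ satisfies
$$D(u)=e,\qquad R(u)=e',\qquad pu\subseteq p',\qquad p'u^\smile\subseteq p.$$
The map $\theta$ preserves converse and $0$, and it is monotone by upward closure. It preserves $1$, since $U(e\times e')=e'\in p'$ for $U\in p$, and symmetrically. For a test $d$, the relation $\theta(d)$ is the identity on the points $(e,p)$ with $e\subseteq d$. In particular, $1'$ is preserved.

*Composition.* The inclusion $\theta(s)\theta(t)\subseteq\theta(st)$ follows from $(ese')(e'te'')\subseteq este''$ and upward closure.

Conversely, suppose $\theta(st)$ relates $(e,p)$ to $(e'',p'')$. Put
$$e'=R(es)\cap D(te''),\qquad s'=ese',\qquad t'=e'te''.$$
Then $s't'=este''$. So $e'$ is nonempty, $s'$ has domain $e$ and range $e'$, and $t'$ has domain $e'$ and range $e''$.

Let $p'$ be the upward closure of $ps'\cup p''(t')^\smile$. The generating sets are nonempty subsets of $e'$, so $(e',p')$ is a point. For $U\in p$ and $V\in p''$,
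$$Us'(s')^\smile\supseteq U\cap e\in p,\qquad V(t')^\smile(s')^\smile=V(este'')^\smile\in p.$$
Hence $p'(s')^\smile\subseteq p$, and symmetrically $p't'\subseteq p''$. So $(e',p')$ is the required intermediate point.

*Domain and range.* If $(e,p)$ has a $\theta(s)$-successor, then $e\subseteq D(s)$. Conversely, if $e\subseteq D(s)$, then $R(es)$ together with the upward closure of $p(es)$ is a successor, by the same calculation. So $\theta$ preserves $D$. Since it preserves converse, it also preserves $R$.

*Faithfulness.* For $x\in X$, let $e_x$ be the least test containing $x$. Then $\bar x=(e_x,\operatorname{view}(x))$ is a point. If $x\,s\,y$, then $e_xse_y$ has domain $e_x$ and range $e_y$ by minimality, and so $(\bar x,\bar y)\in\theta(s)$.

If $w\in W$ and $(\bar w,\bar y)\in\theta(t)$, then $\{w\}e_wte_y\in\operatorname{view}(y)$, so $w\,t\,y$. By the choice of $W$, therefore, $s\not\subseteq t$ implies $\theta(s)\not\subseteq\theta(t)$.

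In all three cases the size of the base is bounded by a computable function of $n$. So the FRP holds, and representability is decidable by exhaustive search.

## 7. Conclusion

**Proof of Theorem A.** Section 6 proves the FRP under (P1)–(P3). Corollary 5 disproves it for every other signature without intersection and complement.

For the remaining signatures, take the point algebra, which consists of the eight unions of $<$, $=$ and $>$ on $\mathbb Q$. It is closed under every operation in $\Omega$. Its $\{;,\cdot\}$-reduct has no finite representation [9, 11], and neither does its $\{;,-\}$-reduct [14, Theorem 12]. So the FRP fails for every signature containing intersection or complement. ∎

**Remarks.**

1. The algebras $M_2(\mathcal T)$ are finite, contain $1'$, and are closed under union and composition. They are therefore closed under reflexive transitive closure, and this operation can be added to any signature in Theorem B or Corollary 5. In particular, relational representability is undecidable for finite Kleene algebras, with or without domain and antidomain.

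2. The formulas $\Phi^\tau$ never mention $0$ or $1$. So Theorem B and Corollary 5 also hold if $1$ is only required to be an equivalence relation or a greatest element.

3. We prove nothing new about decidability for signatures containing intersection or complement. In particular, we do not settle whether finite representability is decidable for finite relation algebras in the full signature.
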